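\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[textheight=8.65in, textwidth=6.5in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{example}{Example}
\newtheorem*{ThreeRemarks}{Three Remarks}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\tr}{\operatorname{tr}}
\numberwithin{equation}{section}

\begin{document}
\title[Unit equations for primitive words]{Unit equations for primitive words and cubic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
If $\mu$ runs through a finitely generated group of algebraic numbers, then $\mu-1$ is an $S$-unit only finitely often. We prove a noncommutative form of this theorem. Let $W$ run through the primitive words in two algebraic matrices of determinant one, and assume that none of these words has trace $\pm2$. Then $\det(W-I)$ takes only finitely many $S$-unit values, and its $S$-part is bounded by a constant times the power $1/2+\varepsilon$ of its height. For every integer $k$, we decide whether the greatest prime factor of $z\pm2$ tends to infinity with $|z|$ on the integer solutions of $x^2+y^2+z^2-xyz=k$. More generally, we treat orbits on cubic surfaces of Markoff type with five lines removed. The degeneracy theorem of Corvaja and Zannier for integral points on cubic surfaces requires six lines.
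\end{abstract}
\maketitle

\section{Introduction and statement of results}

In 1897, St\o rmer showed that only finitely many pairs of consecutive integers can be built from a given finite set of primes. Through the work of Siegel, Mahler and Lang, this grew into the theorem on unit equations: as $\mu$ runs through a finitely generated group of algebraic numbers, $\mu-1$ is an $S$-unit only finitely often (see Chapter 5 of \cite{BG}). For powers of a single hyperbolic matrix $A\in\SL_2(\Z)$, it follows that the greatest prime factor of $\det(A^n-I)$ tends to infinity. In this case the theory of primitive divisors \cite{BHV} says much more.

What remains true for two matrices $A$ and $B$ that do not commute? One cannot allow all words, since every integer is the trace of a word in two generators of $\SL_2(\Z)$. The natural substitutes for the monomials $\alpha^i\beta^j$ are the \emph{primitive words}, those which belong to a basis of the free group on two letters. Up to conjugacy, there is exactly one for each pair of coprime exponents $(i,j)$, and they correspond to the essential simple closed curves on a punctured torus. Their traces are the coordinates of the points of an orbit on the Markoff surface
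\begin{equation}\label{Markoff}
x^2+y^2+z^2-xyz=k,\qquad k=\tr(ABA^{-1}B^{-1})+2.
\end{equation}
Since $\det(W-I)=2-\tr W$, we are asking about the prime factors of a linear function of \emph{one} coordinate.

The closest earlier results are due to Corvaja and Zannier. They proved \cite{CZMarkov} that the greatest prime factor of the product of \emph{two} members of a Markoff triple tends to infinity. They also proved (Theorem 1 of \cite{CZCubic}) that the $S$-integral points on a smooth cubic surface are not Zariski dense once six lines lying in two planes are removed. Our question concerns the complement of only five lines, namely the three lines at infinity and the two lines in the plane $z=2$. For five such lines, it is shown in \cite{CZCubic} that the $S$-integral points become Zariski dense after enlarging the field and $S$. Therefore, no general degeneracy theorem for integral points can give the answer. In another direction, Huang \cite{Huang} obtained finiteness for unit equations in certain semigroups of quaternions, when one of the two semigroups is commutative. To our knowledge, the question for primitive words has been open even for $\SL_2(\Z)$.

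We answer it over every number field $K$. Normalize the absolute values $\|\cdot\|_v$ of $K$ so that $h(\alpha)=\sum_v\log^+\|\alpha\|_v$ is the absolute logarithmic Weil height. Throughout, $S$ is a finite set of places containing the archimedean ones. For $\alpha\in K^\times$, we let
\[
m_S(\alpha):=\sum_{v\in S}\log^+\frac{1}{\|\alpha\|_v}.
\]
The trivial bound is $m_S(\alpha)\leq h(\alpha)$, and equality holds for $S$-units.

\begin{thm}\label{Words}
Suppose that $A,B\in\SL_2(K)$, and that no primitive word in $A$ and $B$ has trace $\pm2$. For every $S$ and every $\varepsilon>0$, there is a constant $C$ for which every primitive word $W$ satisfies
\[
m_S(\det(W\pm I))\leq\left(\tfrac12+\varepsilon\right)h(\tr W)+C.
\]
In particular, only finitely many $S$-units are of the form $\det(W\pm I)$.
\end{thm}

Over the integers, we obtain a statement about all of the solutions of (\ref{Markoff}). For a nonzero integer $n$, let $[n]_S$ be its largest divisor composed of primes in $S$.

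\begin{thm}\label{Integers}
If $k$ is an integer, then the following are true.
\begin{enumerate}
\item Suppose that $k-4$ is not a square. For every $S$ and every $\varepsilon>0$, the integer solutions of (\ref{Markoff}) satisfy
\[
[z\pm2]_S\ll_{k,S,\varepsilon}|z\pm2|^{\frac12+\varepsilon}.
\]
In particular, the greatest prime factors of $z-2$ and of $z+2$ both tend to infinity with $|z|$.
\item If $k-4$ is a square, then every integer $z$ occurs in an integer solution.
\end{enumerate}
\end{thm}

\begin{example}
If $m$ is a Markoff number, then $z=3m$ occurs for $k=0$. Hence, only finitely many of the numbers $3m-2$ and $3m+2$ are composed of a given finite set of primes.
\end{example}

The method applies to the whole family of cubic surfaces
\begin{equation}\label{Surface}
X:\quad x_1^2+x_2^2+x_3^2-x_1x_2x_3=b_1x_1+b_2x_2+b_3x_3+k,
\end{equation}
where $b_1,b_2,b_3,k\in K$. This family includes the relative $\SL_2$-character varieties of the four-holed sphere. Let $\Gamma$ be the group generated by the three \emph{Vieta involutions}, namely $x_3\mapsto x_1x_2+b_3-x_3$ and its analogues for $x_1$ and $x_2$. We call $\zeta\in K$ \emph{split} if the conic $X\cap\{x_3=\zeta\}$ is a union of two distinct lines over $\overline K$. A general surface (\ref{Surface}) has four split values over $\overline K$.

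\begin{thm}\label{Orbits}
Suppose that $\zeta$ is split and that $P\in X(K)$. Assume that no point of the orbit $\Gamma P$ has a coordinate $\pm2$, or lies on a line of $X$ over $\overline K$. For every $S$ and every $\varepsilon>0$, there is a constant $C$ for which every $(x_1,x_2,x_3)\in\Gamma P$ satisfies
\[
m_S(x_3-\zeta)\leq\left(\tfrac12+\varepsilon\right)h(x_3)+C.
\]
In particular, the points of $\Gamma P$ for which $x_3-\zeta$ is an $S$-unit lie on finitely many conics.
\end{thm}

\begin{ThreeRemarks}\ \newline
\noindent
(i) Neither assumption on the orbit can be dropped. For (\ref{Markoff}) with $k=5$, the value $\zeta=2$ is split, and every even integer is a third coordinate in the orbit of $(2,1,0)$. For $k=25/4$, the value $\zeta=-5/2$ is split. The orbit of $(1,2,5/2)$ contains the collinear points $(4^j,2\cdot4^j,5/2)$, and so it contains points with $x_3-\zeta=2\cdot16^j$.

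\smallskip
\noindent
(ii) The constants are ineffective, as they come from the Subspace Theorem.

\smallskip
\noindent
(iii) We do not know whether $1/2$ can be replaced by $0$. We prove nothing for values $\zeta$ that are not split.
\end{ThreeRemarks}

The proofs use the method of Corvaja and Zannier \cite{CZSiegel}, in which the Subspace Theorem is applied to a space of regular functions filtered by order of vanishing. The new ingredient is the choice of this space. In Section~\ref{Maps} we show that the sizes of the coordinates add along the Farey tree, at every place of $K$. As a result, the trace functions whose slopes lie in a thin strip around a given slope are both numerous and small. In Section~\ref{Fibre} we show that such a space has a basis vanishing to high order along either line of a split fibre. For a large parameter $L$, the average function has size about $|x_3|^{L/2}$, while the average order of vanishing is about $L$. This is the source of the exponent $1/2$. In Section~\ref{Curves} we study the points of an orbit that lie on a curve, and in Section~\ref{Proofs} we prove the theorems.

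\section{Markoff maps and their growth}\label{Maps}

We recall the description of orbits by Markoff maps, which is due to Bowditch \cite{Bowditch} (see \cite{MPT} for the general surface). Then we establish the two properties that we require.

\subsection{Markoff maps}
For a primitive vector $u\in\Z^2$, let $b(u)$ be $b_1$, $b_2$ or $b_3$ according as $u\equiv(1,0)$, $(0,1)$ or $(1,1)\pmod 2$. Let $P=(x_1,x_2,x_3)$ be a point of $X$ with coordinates in a commutative $K$-algebra. Its \emph{Markoff map} is the unique function $\phi$ on primitive vectors with
\[
\phi(1,0)=x_1,\qquad \phi(0,1)=x_2,\qquad \phi(1,1)=x_3,\qquad \phi(-u)=\phi(u),
\]
and with the property that every basis $(u,u')$ of $\Z^2$ satisfies
\begin{equation}\label{Recursion}
\phi(u+u')+\phi(u-u')=\phi(u)\phi(u')+b(u+u').
\end{equation}
Indeed, the sets $\{\pm u,\pm u',\pm(u+u')\}$ are the triangles of the Farey tessellation. Their dual graph is a tree, and (\ref{Recursion}) says that crossing an edge applies a Vieta involution. The third coordinates of the points of $\Gamma P$ are the values $\phi(w)$ with $w\equiv(1,1)\pmod 2$.

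For a basis $(u,u')$, we put
\[
P(u,u'):=(\phi(u),\phi(u'),\phi(u+u')).
\]
This is a point of $\Gamma P$ with its coordinates permuted. It lies on the surface $X_{u,u'}$ obtained from (\ref{Surface}) by replacing $(b_1,b_2,b_3)$ with $(b(u),b(u'),b(u+u'))$, and its Markoff map is $(i,j)\mapsto\phi(iu+ju')$. The surface $X_{u,u'}$ depends only on $u$ and $u'$ modulo 2, and $P\mapsto P(u,u')$ is an isomorphism $X\to X_{u,u'}$.

These surfaces are geometrically irreducible. Otherwise (\ref{Surface}) would have a factor $x_i-c$, whereas setting $x_i=c$ leaves a nonzero quadratic polynomial.

A \emph{positive pair} is a basis obtained from the \emph{root} $((1,0),(0,1))$ by a sequence of moves
\[
(u,u')\mapsto(u,u+u')\qquad\text{or}\qquad(u,u')\mapsto(u+u',u').
\]
The positive pairs form the Stern--Brocot tree, and so we may speak of parents and ancestors. Every primitive $w$ with positive coordinates is the sum of the members of exactly one positive pair. If $(u,u')$ is the $e$th ancestor of this pair, then
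\begin{equation}\label{Ancestor}
w=pu+qu',\qquad p,q\geq1,\qquad pq\geq p+q-1\geq e+1.
\end{equation}
Here $p$ and $q$ are coprime, and there are $2^e$ possibilities for $(p,q)$.

\subsection{Growth along the tree}
Fix $P\in X(K)$, and put $\ell_v(u):=\log^+\|\phi(u)\|_v$. For the Markoff numbers, the next lemma is the familiar comparison of the Markoff tree with the Euclid tree (see \cite{Zagier}). We need it at every place, without any assumption on $P$.

\begin{lem}\label{Growth}
There are constants $c_v\geq0$, almost all zero, for which
\[
|\ell_v(iu+ju')-i\ell_v(u)-j\ell_v(u')|\leq(i+j-1)c_v
\]
for every positive pair $(u,u')$ and all coprime $i,j\geq0$. In particular, positive pairs satisfy
\begin{equation}\label{HeightsAdd}
h(\phi(u+u'))=h(\phi(u))+h(\phi(u'))+O(1).
\end{equation}
\end{lem}

\begin{proof}
By induction along the Stern--Brocot tree, it suffices to treat $i=j=1$. If $v$ is a finite place at which $P$ and $b_1,b_2,b_3$ are integral, then $\ell_v$ vanishes identically and we take $c_v=0$.

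For any other $v$, let $|\cdot|$ be the absolute value at $v$ that extends a standard absolute value of $\Q$, and put $|\alpha|_+:=\max(1,|\alpha|)$. Write $P(u,u')=(x,y,z)$. Viewing the equation of the surface as a monic quadratic in each variable, we find that
\[
|z|_+\ll|x|_+|y|_+,\qquad |y|_+\ll|x|_+|z|_+,\qquad |x|_+\ll|y|_+|z|_+.
\]
It remains to prove that $|x|_+|y|_+\ll|z|_+$. Choose $M\geq4$ larger than $|\phi(1,0)|$, $|\phi(0,1)|$, $|b_1|$, $|b_2|$ and $|b_3|$. If $\min(|x|,|y|)\leq M$, then the displayed bounds suffice. We claim that
\begin{equation}\label{Escape}
\min(|x|,|y|)>M\quad\Longrightarrow\quad|z|\geq|xy|/2.
\end{equation}

This is vacuous at the root. For any other pair, we may assume by symmetry that $(u,u')=(u,u+a)$, where $(u,a)$ is its parent. Suppose that $|x|,|y|>M$. If $|\phi(a)|\leq M$, then $|\phi(a)|\leq|y|$. If $|\phi(a)|>M$, then (\ref{Escape}) for the parent gives $|y|\geq|x\phi(a)|/2\geq|\phi(a)|$. In both cases, (\ref{Recursion}) gives
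\[
|z|=|xy+b(u+u')-\phi(a)|\geq|xy|-2|y|\geq|xy|/2.
\]
This proves (\ref{Escape}) by induction.
\end{proof}

\subsection{Trace functions}
Let $\Phi$ be the Markoff map of the generic point $(x_1,x_2,x_3)$, which takes values in the coordinate ring $K[X]$. For positive integers $i$ and $j$ with greatest common divisor $d$, we define
\[
\theta_{i,j}:=\Phi(i/d,j/d)^d\in K[X].
\]
The first part of the next lemma is a form of the well-known independence of the trace functions of multicurves. We include a direct proof.

\begin{lem}\label{Theta}
The following are true.
\begin{enumerate}
\item The functions $\theta_{i,j}$ are linearly independent over $K$.
\item Let $((p,q),(p',q'))$ be a basis of $\Z^2$, and put
\[
x:=\Phi(p',q'),\qquad y:=\Phi(p+p',q+q'),\qquad z:=\Phi(p,q).
\]
Then $\theta_{i,j}$ is a polynomial in $x,y,z$ whose total degree in $x$ and $y$ is at most $|iq-jp|$.
\end{enumerate}
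\end{lem}

\begin{proof}
(1) Let $\mathfrak m$ be the maximal ideal of $K[[x_1^{-1},x_2^{-1}]]$. Put $x_3=x_1x_2\xi$ in (\ref{Surface}) and divide by $x_1^2x_2^2$. Modulo $\mathfrak m$, the result is $\xi^2-\xi=0$, and so Hensel's lemma provides a solution $\xi\in1+\mathfrak m$. This defines a homomorphism from $K[X]$ to $K[[x_1^{-1},x_2^{-1}]][x_1,x_2]$.

For coprime $i,j\geq0$, we claim that the image of $\Phi(i,j)$ lies in $x_1^ix_2^j(1+\mathfrak m)$. This holds for $(1,0)$, $(0,1)$ and $(1,1)$. Every other such vector is $2a+a'$, where $a$ and $a'$ form a positive pair in some order. The claim follows by induction from
\[
\Phi(2a+a')=\Phi(a)\Phi(a+a')+b(a')-\Phi(a').
\]
Therefore, the image of $\theta_{i,j}$ also lies in $x_1^ix_2^j(1+\mathfrak m)$. In a nontrivial linear combination, a monomial $x_1^ix_2^j$ with $i+j$ maximal cannot cancel.

(2) It suffices to treat a primitive vector $m(p,q)+a(p',q')$ with $a\geq0$, and to show that the degree is at most $a$. For $a=0$, the function is $z$. For $a=1$, the values $m=0$ and $m=1$ give $x$ and $y$, and (\ref{Recursion}) gives the other values of $m$ by a linear recurrence with coefficients in $K[z]$. For $a\geq2$, the fraction $m/a$ is the mediant of two Farey neighbours whose denominators satisfy $a_1,a_2\geq1$ and $a_1+a_2=a$. Since $|a_1-a_2|<a$, the claim follows from (\ref{Recursion}) by induction on $a$.
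\end{proof}

\section{Approximation to a split fibre}\label{Fibre}

Here we write $x,y,z$ for the coordinates of $X$. We assume that $\zeta$ is split and that its two lines are defined over $K$. We fix an integer $L\geq4$, and we put
\begin{equation}\label{Parameters}
D:=32L^5\qquad\text{and}\qquad N:=(2D+1)L.
\end{equation}

\begin{prop}\label{Local}
Let $V\subset K[X]$ be an $N$-dimensional space spanned by polynomials of total degree at most $D$ in $x$ and $y$. Let $v$ be a place, and let $Q_n=(x_n,y_n,z_n)\in X(K)$ be a sequence that is bounded at $v$. Suppose that $t_n:=z_n-\zeta$ is nonzero and tends to $0$ at $v$. After passing to a subsequence, there is a basis $f_1,\dots,f_N$ of $V$, independent of $n$, for which
\[
\prod_{\nu=1}^N\|f_\nu(Q_n)\|_v\ll\|t_n\|_v^{N(L-3)}.
\]
\end{prop}

\begin{proof}
We again work with the usual absolute value $|\cdot|$ at $v$. The two lines have equations $y=\eta_1(x)$ and $y=\eta_2(x)$, where $\eta_1\neq\eta_2$ have degree at most one. Put
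\[
r:=\eta_1(x)-\eta_2(x),\qquad s:=y-\eta_1(x),\qquad t:=z-\zeta.
\]
Then (\ref{Surface}) becomes
\begin{equation}\label{NearFibre}
s(s+r)=t\,(xy+b_3-2\zeta-t).
\end{equation}
After passing to a subsequence, one of the following two cases holds for every $n$.

\smallskip
\noindent
\emph{Case 1: $|r(x_n)|^2<|t_n|^{1/L}$.}
Then $r$ is nonconstant, and we let $x_0$ be its root. Put $\delta_n:=|t_n|^{1/(2L)}$. We have $|x_n-x_0|\ll\delta_n$, and (\ref{NearFibre}) gives $|s(Q_n)|\ll\delta_n$. Hence, $Q_n$ is within $O(\delta_n)$ of the point $(x_0,\eta_1(x_0),\zeta)$ where the lines meet.

Let $\mathfrak n\subset K[X]$ be the ideal of this point. Every fixed $f\in\mathfrak n^e$ satisfies $|f(Q_n)|\ll\delta_n^e$, and $V\cap\mathfrak n^e$ has codimension at most $e^3$ in $V$. Therefore, $V$ has a basis with $f_\nu\in\mathfrak n^{e_\nu}$, where $e_\nu:=\lceil\nu^{1/3}\rceil-1$. Since $N^{1/3}\geq4L^2$, we have
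\[
\frac1{2L}\sum_{\nu=1}^Ne_\nu\geq\frac N{2L}\left(\frac34N^{1/3}-1\right)\geq NL,
\]
which is more than we require.

\smallskip
\noindent
\emph{Case 2: $|r(x_n)|^2\geq|t_n|^{1/L}$.}
Put $\sigma:=s/r$ and $\tau:=t/r^2$, so that
\begin{equation}\label{Substitution}
y=\eta_1(x)+r(x)\sigma\qquad\text{and}\qquad z=\zeta+r(x)^2\tau.
\end{equation}
After division by $r^2$, equation (\ref{NearFibre}) reads $G(x,\sigma,\tau)=0$, where
\[
G:=\sigma+\sigma^2-\tau\left(x\eta_1(x)+xr(x)\sigma+b_3-2\zeta-r(x)^2\tau\right).
\]
Let $\sigma_n$ and $\tau_n$ be the values at $Q_n$. We have $|\tau_n|\leq|t_n|^{1-1/L}$, and so $\sigma_n(\sigma_n+1)\to0$. Interchanging the two lines fixes $\tau$ and replaces $\sigma$ by $-\sigma-1$. Therefore, after passing to a subsequence, we may assume that $\sigma_n\to0$.

Now regard $x$ and $\tau$ as indeterminates, and consider the ring
\[
R:=\Big\{\sum_{e\geq0}a_e(x)\tau^e\in K[x][[\tau]]\ :\ \deg a_e\leq2e\Big\}.
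\]
The map $\sigma\mapsto\sigma-G(x,\sigma,\tau)$ preserves the set of elements of $R$ with $a_0=0$, and it is a $\tau$-adic contraction there. Its fixed point $\widehat\sigma$ satisfies $G(x,\widehat\sigma,\tau)=0$. Substituting $\widehat\sigma$ in (\ref{Substitution}) defines a homomorphism $K[X]\to K[x][[\tau]]$, which sends $z$ into $R$ and $y$ into $R+xR$. Hence, for $f\in V$, the coefficient of $\tau^e$ in the image of $f$ has degree at most $D+2e$.

Let $V_e$ consist of those $f\in V$ whose image is divisible by $\tau^e$, and put $E:=D+4L+1$. For $e\leq2L$, we have shown that $V_e$ has codimension at most $eE$ in $V$. Since $N\leq2LE$, there is a basis with $f_\nu\in V_{e_\nu}$, where $e_\nu:=\lceil\nu/E\rceil-1$. By (\ref{Parameters}), we have
\[
\frac N{2E}=L-\frac{L(8L+1)}{2E}\geq L-1,
\]
and so
\begin{equation}\label{OrderSum}
\sum_{\nu=1}^Ne_\nu\geq N\left(\frac N{2E}-1\right)\geq N(L-2).
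\end{equation}

We claim that $|f(Q_n)|\ll|\tau_n|^e$ for every fixed $f\in V_e$. Use (\ref{Substitution}) to write $f$ as a polynomial $\widetilde f(x,\sigma,\tau)$, and let $\sigma^*\in\tau K[x,\tau]$ be the truncation of $\widehat\sigma$ modulo $\tau^e$. The polynomials $G(x,\sigma^*,\tau)$ and $\widetilde f(x,\sigma^*,\tau)$ are divisible by $\tau^e$. Moreover, we have
\[
G(x,\sigma,\tau)-G(x,\sigma^*,\tau)=(\sigma-\sigma^*)\left(1+\sigma+\sigma^*-\tau xr(x)\right).
\]
At $(x_n,\sigma_n,\tau_n)$, the first term vanishes and the last factor tends to 1. As $x_n$ is bounded, it follows that $|\sigma_n-\sigma^*(x_n,\tau_n)|\ll|\tau_n|^e$. This proves the claim.

The proposition now follows from (\ref{OrderSum}), because $(1-1/L)(L-2)\geq L-3$.
\end{proof}

\section{Orbits and curves}\label{Curves}

The Subspace Theorem will confine any counterexamples to a curve. Here we show that the points of an orbit on a curve come from binary recurrences, to which Roth's theorem applies.

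\subsection{Three classical theorems}
We use the following results. For (1) and (2), see Chapters 6 and 7 of \cite{BG}. For (3), see Section B.3 of \cite{HS}.

\begin{thm}\label{Classical}
The following are true.
\begin{enumerate}
\item {\rm (Roth, Ridout, Lang)} If $\alpha_1,\dots,\alpha_r\in K$ are distinct and $\varepsilon>0$, then all $\mu\in K\setminus\{0,\alpha_1,\dots,\alpha_r\}$ satisfy
\[
m_S(1/\mu)+\sum_{i=1}^rm_S(\mu-\alpha_i)\leq(2+\varepsilon)h(\mu)+O(1).
\]
\item {\rm (Schmidt, Schlickewei)} For each $v\in S$, let $\Lambda_{v,1},\dots,\Lambda_{v,N}$ be linearly independent linear forms over $K$ in $N$ variables. Let $H$ be the multiplicative projective height, and let $\delta>0$. The nonzero $S$-integral vectors $\mathbf x\in K^N$ with
\[
\prod_{v\in S}\prod_{\nu=1}^N\|\Lambda_{v,\nu}(\mathbf x)\|_v<H(\mathbf x)^{-\delta}
\]
lie in finitely many proper subspaces.
\item Let $f$ and $g$ be rational functions on an irreducible curve over $\overline\Q$, with $g$ nonconstant. Then $h(f(Q))/h(g(Q))\to\deg f/\deg g$ as $h(g(Q))\to\infty$. Here constant functions have degree $0$.
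\end{enumerate}
\end{thm}

Both $h$ and $m_S$ are unchanged if we extend $K$ and replace $S$ by the set of places above it. Enlarging $S$ can only increase $m_S$. We make such enlargements freely.

\begin{lem}\label{Laurent}
Let $U\subset K^\times$ be a finitely generated group. Suppose that $g\in K[T,T^{-1}]$ is nonconstant, and that it has no zero at $T=0$ or $T=\infty$. For every $\varepsilon>0$, all $\mu\in U$ with $g(\mu)\neq0$ satisfy
\[
m_S(g(\mu))\leq\varepsilon h(g(\mu))+O(1).
\]
\end{lem}

\begin{proof}
We may assume that $K$ contains the zeros $\alpha$ of $g$, and that $U$ consists of $S$-units. The hypothesis at $0$ and $\infty$ gives
\[
m_S(g(\mu))\leq(\deg g)\sum_\alpha m_S(\mu-\alpha)+O(1),
\]
where $\deg g$ is the degree of $g$ as a rational function. We have $m_S(\mu)=m_S(1/\mu)=h(\mu)$. Hence, Theorem~\ref{Classical} (1), applied to $0$ and the zeros $\alpha$, bounds the last sum by $\varepsilon h(\mu)+O(1)$. Finally, we have $h(g(\mu))=(\deg g)h(\mu)+O(1)$.
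\end{proof}

\subsection{Descent along a curve}
For the rest of this section, $\phi$ is the Markoff map of a point $P\in X(K)$. The next lemma is in the spirit of Whang's work \cite{Whang} on curves in character varieties.

\begin{lem}\label{Descent}
Let $(u_n,u_n')$ be an infinite sequence of positive pairs for which the points $P(u_n,u_n')$ are distinct and lie on a curve in $\A^3$. After passing to a subsequence, there is an $e\geq0$ with the following property. If $(a_n,a_n')$ is the $e$th ancestor of $(u_n,u_n')$, then one of $\phi(a_n)$ and $\phi(a_n')$ is independent of $n$.
\end{lem}

\begin{proof}
We may assume that the curve is geometrically irreducible. Let $d$ and $d'$ be the degrees of the functions $x_1$ and $x_2$ on it. We argue by induction on $d+d'$. If $dd'=0$, then we take $e=0$.

Otherwise, we pass to a subsequence in which the pairs are congruent modulo 2 and arise from their parents by the same move. By symmetry, we may assume that the parents are $(u_n,u_n'-u_n)$. Their points are the images of the $P(u_n,u_n')$ under a fixed automorphism
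\[
(x_1,x_2,x_3)\mapsto(x_1,\ x_1x_2+b-x_3,\ x_2)
\]
of $\A^3$. Hence, they are distinct and lie on an isomorphic curve. By (\ref{HeightsAdd}), we have
\[
h(\phi(u_n'-u_n))=h(\phi(u_n'))-h(\phi(u_n))+O(1).
\]
Since $d>0$, Northcott's theorem gives $h(\phi(u_n))\to\infty$. By Theorem~\ref{Classical} (3), the first two coordinates of the new curve have degrees $d$ and $d'-d$. Their sum is smaller than $d+d'$, and so the induction hypothesis applies.
\end{proof}

\subsection{Binary recurrences}
We call $(P,\zeta)$ \emph{admissible} if $\zeta$ is split, $\phi$ never takes the values $\pm2$, and at least one of the following holds.
\begin{enumerate}
\item[(a)] No point of $\Gamma P$ lies on a line of $X$ over $\overline K$.
\item[(b)] We have $b_1=b_2=b_3=0$ and $\zeta=\pm2$.
\end{enumerate}
In either case, we have $\phi(w)\neq\zeta$ whenever $w\equiv(1,1)\pmod2$.

\begin{prop}\label{OnCurve}
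Suppose that $(P,\zeta)$ is admissible. Let $p,q\geq1$ be coprime, and let $(u_n,u_n')$ be positive pairs whose points $P(u_n,u_n')$ lie on a curve. Assume that $w_n:=pu_n+qu_n'\equiv(1,1)\pmod 2$ and that $h(\phi(w_n))\to\infty$. Then along a subsequence we have
\[
m_S(\phi(w_n)-\zeta)=o\big(h(\phi(w_n))\big).
\]
\end{prop}

\begin{proof}
By Lemma~\ref{Growth}, the heights of the points tend to infinity, and so we may assume that the points are distinct. We replace the pairs by the ancestors given by Lemma~\ref{Descent}. After passing to a subsequence and changing $p,q\geq1$, we still have $w_n=pu_n+qu_n'$. By symmetry, we may assume that $\phi(u_n)=x_0$ is constant.

Let $(u_n,a_n)$ be the most remote ancestor of $(u_n,u_n')$, possibly the pair itself, whose first member is $u_n$. Then $u_n'=a_n+m_nu_n$ with $m_n\geq0$. Either $(u_n,a_n)$ is the root, or its parent is $(u_n-a_n,a_n)$. In the latter case, (\ref{HeightsAdd}) gives $h(\phi(a_n))\leq h(x_0)+O(1)$. Therefore, the points $P(u_n,a_n)$ have bounded height. This remains true if we replace $a_n$ by $a_n+u_n$, and so we may assume that every $m_n$ is even.

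By Northcott's theorem, we may further assume that $P(u_n,a_n)$ and the classes of $u_n$ and $a_n$ modulo 2 are constant. Then the Markoff map $\psi(i,j):=\phi(iu_n+ja_n)$ does not depend on $n$, and we have
\[
\phi(w_n)=\psi(p+qm_n,q).
\]

Write $x_0=\lambda+\lambda^{-1}$, extending $K$ if necessary. Admissibility gives $\lambda\neq\pm1$. By (\ref{Recursion}), the numbers $y_m:=\psi(m,1)$ satisfy $y_{m+1}+y_{m-1}=x_0y_m+\beta_m$, where $\beta_m$ has period 2. Hence, we have
\[
y_m=\alpha\lambda^m+\alpha'\lambda^{-m}+\gamma_m,
\]
where $\gamma_m$ has period 2, and $\gamma_m=0$ in case (b). For even $m$, the point $(x_0,y_m,y_{m+1})$ has the Markoff map $(i,j)\mapsto\psi(i+jm,j)$. It is the value at $T=\lambda^m$ of
\[
Q(T):=\left(x_0,\ \alpha T+\alpha'T^{-1}+\gamma_0,\ \alpha\lambda T+\alpha'\lambda^{-1}T^{-1}+\gamma_1\right).
\]
Since $\phi(w_n)$ takes infinitely many values, $\lambda$ is not a root of unity and $(\alpha,\alpha')\neq(0,0)$. In particular, $Q(T)$ lies on $X_{u_n,a_n}$ identically in $T$.

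Let $\Psi$ be the Markoff map of $Q(T)$, with values in $K[T,T^{-1}]$, and put $g:=\Psi(p,q)-\zeta$. Then we have
\[
\phi(w_n)-\zeta=g(\lambda^{m_n}).
\]
The recurrence gives $\Psi(i,1)=\alpha\lambda^iT+\alpha'\lambda^{-i}T^{-1}+\gamma_i$. We now use induction on $j$, by mediants, as in the proof of Lemma~\ref{Theta} (2). It shows for $j\geq1$ that $\Psi(i,j)$ only involves exponents between $-j$ and $j$, and that the coefficients of $T^j$ and $T^{-j}$ are $\alpha^j\lambda^i$ and $(\alpha')^j\lambda^{-i}$.

If $\alpha\alpha'\neq0$, then $g$ has poles at both $0$ and $\infty$. Otherwise, after replacing $\lambda$ by $\lambda^{-1}$ if necessary, we have $\alpha'=0$. Then $Q(T)$ parametrizes a line on the surface which meets the orbit, and so we are in case (b). Here $g$ is a polynomial of degree $q$, and $Q(0)=(x_0,0,0)$. The Markoff map of $(x_0,0,0)$ only takes the values $0$ and $\pm x_0$, none of which is $\pm2$. Thus $g(0)\neq0$. In every case, Lemma~\ref{Laurent} applies to $g$ and completes the proof.
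\end{proof}

\section{Proofs of Theorems~\ref{Words}, \ref{Integers} and \ref{Orbits}}\label{Proofs}

We combine the results of the previous sections to prove a general theorem, from which the three theorems of the introduction follow.

\begin{thm}\label{General}
Suppose that $(P,\zeta)$ is admissible, and let $\phi$ be the Markoff map of $P$. For every $S$ and every $\varepsilon>0$, there is a constant $C$ for which every primitive $w\equiv(1,1)\pmod2$ satisfies
\[
m_S(\phi(w)-\zeta)\leq\left(\tfrac12+\varepsilon\right)h(\phi(w))+C.
\]
\end{thm}

\subsection{Proof of Theorem~\ref{General}}
We may assume that the lines of the split fibre are defined over $K$, and that $P$ and $b_1,b_2,b_3$ are $S$-integral. Then every value of $\phi$ is an $S$-integer.

Suppose that the theorem is false. Then there are vectors $w_n$ for which $t_n:=\phi(w_n)-\zeta$ and $h_n:=h(\phi(w_n))$ satisfy
\begin{equation}\label{Bad}
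m_S(t_n)\geq\left(\tfrac12+\varepsilon\right)h_n+n.
\end{equation}
The trivial bound $m_S(t_n)\leq h_n+O(1)$ shows that $h_n\to\infty$. Now $\phi$ is even, and $(i,j)\mapsto\phi(i,-j)$ is the Markoff map of another point of $\Gamma P$. Therefore, we may assume that the $w_n$ are distinct and have positive coordinates. In what follows we pass to subsequences finitely many times, and implied constants do not depend on $n$.

Fix an integer $L$ with $\varepsilon(L-3)\geq5$, and define $D$ and $N$ by (\ref{Parameters}). For large $n$, let $(u_n,u_n')$ be the $D$th ancestor of the positive pair with sum $w_n$. By (\ref{Ancestor}), we may assume that
\[
w_n=pu_n+qu_n',\qquad pq>D,
\]
where $p$, $q$, and the classes of $u_n$ and $u_n'$ modulo 2 are constant. The points $P_n:=P(u_n,u_n')$ then lie on a fixed surface $X':=X_{u_n,u_n'}$. We write $\Phi$ and $\theta_{i,j}$ for the functions of Section~\ref{Maps} on $X'$.

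\smallskip
\noindent
\emph{The space of functions.}
For integers $a$ and $\rho$ with $|a|\leq D$ and $1\leq\rho\leq L$, there is exactly one $(i,j)\in\Z^2$ with
\[
iq-jp=a\qquad\text{and}\qquad\rho<\frac12\left(\frac ip+\frac jq\right)\leq\rho+1.
\]
Indeed, the solutions of the equation form a progression with step $(p,q)$. Since $|i/p-j/q|=|a|/(pq)<1$, we have $i,j>0$ and $\max(i/p,j/q)\leq\rho+3/2$. Let $\Omega$ be the set of these $N$ vectors, and let $V$ be the span of the $\theta_{i,j}$ with $(i,j)\in\Omega$. By Lemma~\ref{Theta} (1), we have $\dim V=N$.

Complete $(p,q)$ to a basis by a vector $(p',q')$. Adding $(p,q)$ to it if necessary, we may assume that $p'u_n+q'u_n'\equiv(1,0)\pmod2$. The functions $x,y,z$ of Lemma~\ref{Theta} (2) then define an isomorphism $X'\to X$. It sends $P_n$ to a point $Q_n$ with third coordinate $\phi(w_n)$. It also identifies $V$ with a space spanned by polynomials of total degree at most $D$ in $x$ and $y$.

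For $v\in S$ and $(i,j)\in\Omega$, two applications of Lemma~\ref{Growth} give
\begin{equation}\label{ThetaSize}
\log^+\|\theta_{i,j}(P_n)\|_v\leq i\ell_v(u_n)+j\ell_v(u_n')+O(1)\leq\left(\rho+\tfrac32\right)\ell_v(w_n)+O(1).
\end{equation}

\smallskip
\noindent
\emph{The bases.}
We may assume that $S=S_0\cup S_1$, where $t_n\to0$ at each $v\in S_0$, and $t_n$ is bounded away from $0$ at each $v\in S_1$. For every $v\in S$, we choose a basis $f_{v,1},\dots,f_{v,N}$ of $V$.

For $v\in S_1$, we take the $\theta_{i,j}$. The average of $\rho+3/2$ over $\Omega$ is $(L+4)/2$, and so (\ref{ThetaSize}) gives
\[
\sum_{\nu=1}^N\log\|f_{v,\nu}(P_n)\|_v\leq\frac{N(L+4)}2\,\ell_v(w_n)+O(1).
\]

For $v\in S_0$, the sequence $\ell_v(w_n)$ is bounded. By Lemma~\ref{Growth}, so are $\ell_v(u_n)$, $\ell_v(u_n')$ and $\ell_v(u_n+u_n')$. Hence, $P_n$ and $Q_n$ are bounded at $v$, and Proposition~\ref{Local} provides a basis with
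\[
\sum_{\nu=1}^N\log\|f_{v,\nu}(P_n)\|_v\leq N(L-3)\log\|t_n\|_v+O(1).
\]

We have $\sum_{v\in S}\ell_v(w_n)=h_n$ and $\sum_{v\in S_0}\log\|t_n\|_v=-m_S(t_n)+O(1)$. Therefore, (\ref{Bad}) implies for large $n$ that
\begin{equation}\label{Product}
\begin{split}
\sum_{v\in S}\sum_{\nu=1}^N\log\|f_{v,\nu}(P_n)\|_v
&\leq N\left(\frac{L+4}2-(L-3)\left(\frac12+\varepsilon\right)\right)h_n+O(1)\\
&=N\left(\frac72-\varepsilon(L-3)\right)h_n+O(1)<-h_n.
\end{split}
\end{equation}

\smallskip
\noindent
\emph{Conclusion.}
The vector $\mathbf x_n:=(\theta_{i,j}(P_n))_{(i,j)\in\Omega}$ is $S$-integral. For each $v\in S$, the numbers $f_{v,\nu}(P_n)$ are the values at $\mathbf x_n$ of $N$ fixed independent linear forms. If $n$ is large and $\mathbf x_n\neq0$, then (\ref{ThetaSize}) gives $\log H(\mathbf x_n)\leq(L+2)h_n$. Thanks to (\ref{Product}), Theorem~\ref{Classical} (2) applies with $\delta=1/(L+2)$. Hence, infinitely many $\mathbf x_n$ lie in one proper subspace. This is also true if infinitely many of them are zero.

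In other words, a nonzero $f\in V$ vanishes at infinitely many $P_n$. Since $X'$ is irreducible, these points lie on a curve. Proposition~\ref{OnCurve} now gives $m_S(t_n)=o(h_n)$ along a subsequence, which contradicts (\ref{Bad}). \qed

\subsection{The three theorems}
In Theorems~\ref{Words} and \ref{Orbits}, the finiteness statement follows from the inequality. Indeed, an $S$-unit $\alpha$ has $m_S(\alpha)=h(\alpha)$, and so the inequality with $\varepsilon=1/4$ bounds its height. Northcott's theorem then applies.

\begin{proof}[Proof of Theorem~\ref{Orbits}]
This is Theorem~\ref{General} under condition (a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Words}]
We have $\det(W\pm I)=2\pm\tr W$. By Fricke's identity, $P=(\tr A,\tr B,\tr AB)$ lies on (\ref{Markoff}). By Nielsen's theorem, a primitive word is determined up to conjugacy by its exponent vector $w\in\Z^2$, and every basis of $\Z^2$ lifts to a basis of the free group. The identity
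\[
\tr(W_1W_2)+\tr(W_1W_2^{-1})=\tr W_1\tr W_2
\]
then shows that $\tr W=\phi(w)$, where $\phi$ is the Markoff map of $P$ (see \cite{Bowditch}).

Suppose that $k\neq4$. The fibres $z=\pm2$ are given by $(x\mp y)^2=k-4$, and so $\zeta=\pm2$ is split. Theorem~\ref{General}, under condition (b), gives the claim for $w\equiv(1,1)\pmod2$. We obtain the other two classes by replacing $(A,B)$ with $(A,AB)$ and $(AB,B)$, which have the same primitive words.

If $k=4$, then $A$ and $B$ have a common eigenvector over a finite extension of $K$. Hence, $\tr W=\mu+\mu^{-1}$, where $\mu$ lies in the group generated by their eigenvalues. The claim follows from Lemma~\ref{Laurent} with $g=T+T^{-1}\pm2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Integers}]
If $k-4=c^2$, then $(2,z+c,z)$ is a solution for every $z$. This proves (2).

Now suppose that $k-4$ is not a square. Then $k\neq4$, and no integer solution has a coordinate $\pm2$. By the descent of Markoff, Hurwitz and Mordell (see Sections 1 and 2 of \cite{GS}), the integer solutions form finitely many orbits under the group generated by $\Gamma$, the permutations, and the changes of two signs. The permutations and sign changes generate a finite group that normalizes $\Gamma$, and so there are only finitely many $\Gamma$-orbits. We apply Theorem~\ref{General}, under condition (b), to each of them with $K=\Q$. Since $m_S(n)=\log[n]_S$ for nonzero integers $n$, we obtain (1).
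\end{proof}

\begin{thebibliography}{99}

\bibitem{BHV} Y. Bilu, G. Hanrot, and P. M. Voutier, \emph{Existence of primitive divisors of Lucas and Lehmer numbers}, J. Reine Angew. Math. \textbf{539} (2001), 75--122.

\bibitem{BG} E. Bombieri and W. Gubler, \emph{Heights in Diophantine geometry}, Cambridge Univ. Press, 2006.

\bibitem{Bowditch} B. H. Bowditch, \emph{Markoff triples and quasifuchsian groups}, Proc. London Math. Soc. (3) \textbf{77} (1998), 697--736.

\bibitem{CZSiegel} P. Corvaja and U. Zannier, \emph{A subspace theorem approach to integral points on curves}, C. R. Math. Acad. Sci. Paris \textbf{334} (2002), 267--271.

\bibitem{CZMarkov} P. Corvaja and U. Zannier, \emph{On the greatest prime factor of Markov pairs}, Rend. Semin. Mat. Univ. Padova \textbf{116} (2006), 253--260.

\bibitem{CZCubic} P. Corvaja and U. Zannier, \emph{Integral points, divisibility between values of polynomials and entire curves on surfaces}, Adv. Math. \textbf{225} (2010), 1095--1118; arXiv:0907.1517.

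\bibitem{GS} A. Ghosh and P. Sarnak, \emph{Integral points on Markoff type cubic surfaces}, Invent. Math. \textbf{229} (2022), 689--749; arXiv:1706.06712.

\bibitem{HS} M. Hindry and J. H. Silverman, \emph{Diophantine geometry: an introduction}, Grad. Texts in Math. 201, Springer, 2000.

\bibitem{Huang} Y. Huang, \emph{Unit equations on quaternions}, arXiv:1910.13250.

\bibitem{MPT} S. Maloni, F. Palesi, and S. P. Tan, \emph{On the character variety of the four-holed sphere}, Groups Geom. Dyn. \textbf{9} (2015), 737--782.

\bibitem{Whang} J. P. Whang, \emph{Arithmetic of curves on moduli of local systems}, arXiv:1803.04583.

\bibitem{Zagier} D. Zagier, \emph{On the number of Markoff numbers below a given bound}, Math. Comp. \textbf{39} (1982), 709--723.

\end{thebibliography}
\end{document}
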